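\documentclass[11pt,english]{smfart}

\usepackage{smfthm}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\on}{\operatorname}
\newcommand{\GL}{\on{GL}}
\newcommand{\Fil}{\on{Fil}}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\ms}{\mathfrak{m}}
\renewcommand{\phi}{\varphi}

\title{A mass formula for semi-stable representations modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\frontmatter

\begin{abstract}
Let $K$ be a $p$-adic field with ramification index $e$ and residue field $\FF_q$, and suppose that $er<p-1$. We give an exact formula, valid for all $n$, for the number of representations $G_K \to \GL_n(\FF_p)$ that come from Breuil modules of weight $r$ with monodromy. When $K$ is unramified, their mass is $q^{(1-\kappa)n^2/2+o(n^2)}$ with $\kappa=4/r^2+O(1/r^3)$, whereas Fontaine--Laffaille modules give $\kappa=1/(r+1)$. It follows that, for $K=\Qp$, even $r$, suitable $n$ and large coefficient fields, almost none of these representations has a semi-stable lift with Hodge--Tate weights in an interval of length less than $r+r^2/4$. The proof rests on a description of the monodromy operator as a twisted endomorphism of an $F$-zip.
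\end{abstract}

\begin{altabstract}
Soit $K$ un corps $p$-adique d'indice de ramification $e$, avec $er<p-1$. Nous donnons, pour tout $n$, une formule exacte pour le nombre de repr\'esentations $G_K \to \GL_n(\FF_p)$ issues de modules de Breuil de poids $r$ avec monodromie. Nous en d\'eduisons la croissance de ce nombre avec $n$, ainsi que des obstructions \`a l'existence de rel\`evements semi-stables de petits poids.
\end{altabstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\mainmatter

\section*{Introduction}
Throughout, $p$ is an odd prime and $K$ is a finite extension of $\Qp$, with ramification index $e$ and a residue field of cardinality $q$. We fix an integer $r \geq 1$ such that $er<p-1$. Breuil \cite{Br98}, for $e=1$, and Caruso \cite{Ca06} have constructed a fully faithful functor from torsion filtered modules of weight $r$, with Frobenius and monodromy, to representations of $G_K$. We call \emph{$r$-semi-stable} the $\FF_p$-representations in its essential image. They include all the subquotients killed by $p$ of lattices in semi-stable representations with Hodge--Tate weights in $[0,r]$.

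The problem solved in this paper is to count these representations, in the manner of the mass formulas of Serre \cite{Se78} and Kedlaya \cite{Ke07}. In other words, we compute
\[ m_n = \sum_V \frac{1}{\# \on{Aut}(V)} =
\frac{\#\{ \rho : G_K \to \GL_n(\FF_p) \text{ which are $r$-semi-stable}\}}{\# \GL_n(\FF_p)}, \]
where $V$ runs through the $r$-semi-stable representations of dimension $n$ up to isomorphism.

The difficulty comes from the monodromy operator. For $\phi$-modules of finite height with no such operator, the mass can be read off from the local model diagram of Pappas and Rapoport \cite{PR09}. If $e=1$ and the monodromy is trivial, one is dealing with the modules of Fontaine and Laffaille \cite{FL82}. Their mass is the number of filtrations of $\FF_q^n$ with jumps in $[0,r]$, which is $q^{(1-1/(r+1))n^2/2+O(1)}$. In the presence of monodromy, the simple objects are known \cite{Br98,Ca06}, and there are explicit computations in ranks two and three \cite{BM02,Pa17}. We know of no earlier count in arbitrary rank.

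The answer is expressed in terms of periodic sequences. Let $\Omega$ be the set of periodic maps $x:\ZZ \to \{0,\dots,er\}$, and let $\tau$ be the shift, $(\tau x)_t=x_{t+1}$. A \emph{necklace} is an orbit of $\tau$ in $\Omega$. A \emph{configuration} is a finite disjoint union $X$ of necklaces, repetitions being allowed. To an ordered pair $(x,y) \in X^2$ we always attach the sequence $\delta=y-x$. For $j \in \ZZ$, let $U_j(X)$ be the number of pairs for which $\delta$ crosses the level $j$ upwards at time $0$. By this we mean that $\delta_0>j$, and that the last term before $\delta_0$ which differs from $j$ is $<j$. We put
\[ d(X)=\sum_{(x,y),\ \delta_0>0} \min(\delta_0,e)
\qquad\text{and}\qquad E(X)=d(X)+U_e(X)-U_0(X). \]
Note that $E(X) \geq 0$, since $U_0(X) \leq d(X)$.

A \emph{segment} is a subset of $\Omega$ of the form $w \cup (w+e) \cup \dots \cup (w+\ell e)$, where $w$ is a necklace and $\ell \geq 0$. A \emph{multisegment} $\ms$ is a finite multiset of segments. Their disjoint union is a configuration $X_\ms$, and the \emph{size} of $\ms$ is $\# X_\ms$.

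\begin{theo}\label{main}
For every $n \geq 1$, we have
\[ m_n=\sum_{\ms} q^{E(X_\ms)}, \]
where $\ms$ runs through the multisegments of size $n$. In particular, $m_n$ is the value at $q$ of a polynomial with nonnegative integer coefficients which depends only on $e$, $r$ and $n$.
\end{theo}

The proof has two parts. We first show that the mass depends only on what the monodromy operator does modulo $u$, where it becomes an endomorphism of degree $e$ of an $F$-zip. We then count these endomorphisms, using the classification of $F$-zips by Moonen and Wedhorn \cite{MW04}. The formula holds separately for each Hodge type (Theorem \ref{bytype}).

The growth of $m_n$ thus becomes an extremal problem about periodic sequences, and we prove the following.

\begin{theo}\label{growth}
There is a constant $\kappa=\kappa(e,r)>0$ such that $\log_q m_n=(e-\kappa)n^2/2+o(n^2)$ as $n \to \infty$. Moreover:
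\begin{enumerate}
\item if $e=1$, then
\[ (\lfloor r/2 \rfloor+1)^2 \leq \kappa^{-1} \leq \min\bigl((r+1)^2,\ r^2/4+35r\bigr), \]
so that $\kappa(1,r)=4/r^2+O(1/r^3)$;
\item if $e \geq 2$, then $(e-1)^2/(er+e-1) \leq \kappa \leq e/(r+1)$.
\end{enumerate}
\end{theo}

In characteristic zero, the spaces of semi-stable and of crystalline representations with given weights have the same dimension. One might therefore have expected $\kappa(1,r)=1/(r+1)$. Theorem \ref{growth} shows that there are far more semi-stable representations modulo $p$ than this, and that the order of magnitude $1/r^2$ is peculiar to unramified fields.

This excess has a consequence for lifts. If $\FF$ is a finite extension of $\FF_p$, we say that an $\FF$-representation is $r$-semi-stable if the underlying $\FF_p$-representation is.

\begin{theo}\label{lifts}
Let $K=\Qp$, let $r$ be even, and let $n$ be a positive multiple of $(r/2+1)^2$. Among the $r$-semi-stable representations $G_{\Qp} \to \GL_n(\FF)$, consider those that have a semi-stable lift to $\GL_n(\overline{\ZZ}_p)$ with Hodge--Tate weights in an interval of length $<r+r^2/4$. Their proportion tends to $0$ as $\#\FF \to \infty$.
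\end{theo}

\begin{rema}
Two questions are not settled here. The constant $\kappa$ is given by an explicit infimum (Proposition \ref{limit}), but we do not evaluate it in closed form. Nor do we prove that every $r$-semi-stable representation is a subquotient of a semi-stable lattice with weights in $[0,r]$. For such subquotients, Theorems \ref{main} and \ref{growth} give upper bounds.
\end{rema}

\section{Background and notation}
We collect here the two classification theorems on which the count relies. Let $k$ be a finite field of characteristic $p$ with $q$ elements. The \emph{mass} of a category is the sum of $1/\#\on{Aut}$ over its isomorphism classes.

\subsection{Breuil modules}
Let $\sigma$ be an automorphism of $k$. Put $S=k[u]/u^{ep}$ and $S_0=k[u^p]/u^{ep}$, and fix $c \in S_0^\times$. Let $\phi:S \to S$ be the ring map which extends $\sigma$ and sends $u$ to $u^p$. It induces an isomorphism $k[u]/u^e \to S_0$.

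A \emph{Breuil module} is a finite free $S$-module $M$ together with:
\begin{enumerate}
\item a submodule $\Fil \supset u^{er}M$;
\item a $\phi$-semilinear map $\phi_r:\Fil \to M$ whose image generates $M$;
\item a $k$-linear map $N:M \to M$ such that $N(ux)=uN(x)-ux$, such that $u^eN(\Fil) \subset \Fil$, and such that $\phi_r \circ (u^eN)=cN \circ \phi_r$ on $\Fil$.
\end{enumerate}

The following result is proved in \cite{Br98} for $e=1$ and in \cite{Ca06} in general.

\begin{theo}\label{caruso}
Let $k$ be the residue field of $K$, let $\sigma$ be the $p$-th power map, and let $c$ be the unit attached in \cite{Ca06} to a uniformizer of $K$. There is a contravariant fully faithful functor $T_{\mathrm{st}}$ from Breuil modules to $\FF_p$-representations of $G_K$, which sends modules of rank $n$ to representations of dimension $n$.
\end{theo}

The $r$-semi-stable representations form, by definition, the essential image of $T_{\mathrm{st}}$. Hence $m_n$ is the mass of the Breuil modules of rank $n$. The assertion about subquotients in the introduction follows from the existence of strongly divisible lattices \cite{Br99} and from the stability under subquotients proved in \cite{Ca06}. It is not used below.

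For a Breuil module $M$ of rank $n$, there is a basis $(f_i)$ such that $\Fil=\bigoplus u^{\lambda_i}Sf_i$ with $0 \leq \lambda_i \leq er$. The multiset $\lambda=\{\lambda_1,\dots,\lambda_n\}$ is the \emph{type} of $M$. We write $m_\lambda$ for the mass of the Breuil modules of type $\lambda$. We allow $\sigma$ to be arbitrary because the case $\sigma=\on{id}$ is needed in \S\ref{liftsec}.

\subsection{The grading attached to a type}
Given $\lambda$, write $V=k^n=\bigoplus_a V_a$, where the $V_a$ are coordinate subspaces and $\dim V_a$ is the multiplicity of $a$ in $\lambda$. Put
\[ G=\GL(V), \qquad \gl=\on{End}(V), \qquad \gl_i=\bigoplus_a \on{Hom}(V_a,V_{a+i}), \qquad n_i=\dim \gl_i. \]
We write $B_i$ for the component in $\gl_i$ of $B \in \gl$. The symbols $\gl_{\leq i}$, $\gl_{\geq i}$ and $\gl_{>i}$ denote the corresponding sums of graded pieces.

The \emph{standard flag} is the increasing filtration by the subspaces $\bigoplus_{b \leq a}V_b$. Its stabilizer is $P=G \cap \gl_{\leq 0}$. Finally, let
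\[ n_+=\sum_{i \geq 1}n_i \qquad\text{and}\qquad d(\lambda)=\sum_{i \geq 1}\min(i,e)\,n_i. \]
The \emph{type} of a configuration $X$ is the multiset of the $x_0$ for $x \in X$. If $X$ has type $\lambda$, then $d(X)=d(\lambda)$.

\subsection{$F$-zips}
An \emph{$F$-zip} $Z$ over a perfect field of characteristic $p$ is a finite-dimensional vector space with a finite decreasing filtration $C^\bullet$, a finite increasing filtration $D_\bullet$, and bijections
\[ \psi:C^a/C^{a+1} \to D_a/D_{a-1} \]
which are semilinear for the $p$-th power map. Its type is the multiset in which $a$ has multiplicity $\dim C^a/C^{a+1}$. We only consider types supported in $[0,er]$.

Let $H_j(Z,Z')$ be the group of linear maps $Z \to Z'$ which send $C^a$ into $C^{a+j}$ and $D_a$ into $D_{a+j}$ for all $a$, and which commute with $\psi$ on the graded pieces. We put $H_j(Z)=H_j(Z,Z)$. The morphisms of $F$-zips are the elements of $H_0$.

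Let $X$ be a finite set with a permutation $\tau$ and a map $h:X \to \{0,\dots,er\}$, and write $x_t=h(\tau^tx)$. A configuration is an example. We define an $F$-zip $Z_X$ over $\overline{k}$, with basis $(v_x)_{x \in X}$, by
\[ C^a=\langle v_x : x_0 \geq a\rangle, \qquad D_a=\langle v_x : x_{-1} \leq a\rangle, \qquad \psi(v_x)=v_{\tau x}. \]
It is defined over $\FF_p$. The standard $F$-zips of Moonen and Wedhorn have this form, so their classification \cite[Theorem 4.4]{MW04} contains the following statement.

\begin{theo}\label{mw}
Every $F$-zip over $\overline{k}$ is isomorphic to some $Z_X$.
\end{theo}

\section{The operator $N$ modulo $u$}
In this section we express $m_\lambda$ as the number of solutions of a system of matrix equations over $k$.

\subsection{Reduction modulo $u$}
For $B \in \gl$, let $M_B=V \otimes_k k[u]/u^p$, with the operator $N=B-u\,d/du$. A \emph{$B$-lattice} is a submodule $L$ of $M_B$ which contains $u^{er}M_B$ and is stable under $u^eN$. Its type is defined in the same way as that of $\Fil$.

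Since $er<p$, the space $L/uL$ has dimension $n$. The operator $u^eN$ induces an endomorphism $\theta_L$ of this space. It is nilpotent, because
\[ (u^eN)^{r+1}L \subset u^{e(r+1)}M_B \subset uL. \]

\begin{prop}\label{modu}
The product $\#G \cdot m_\lambda$ is the number of triples $(B,L,g)$, where $B \in \gl$ is nilpotent, $L$ is a $B$-lattice of type $\lambda$, and $g:L/uL \to V$ is a linear bijection such that $g\theta_L=Bg$. In particular, $m_\lambda$ does not depend on $\sigma$ or $c$.
\end{prop}

\begin{proof}
Let $M$ be a Breuil module of rank $n$. Since $er+e \leq ep$, the module $\Fil/u^e\Fil$ is free of rank $n$ over $k[u]/u^e$. The map $\phi_r$ factors through this module and sends a basis to $n$ generators of $M$, hence to a basis of $M$. Therefore $M_0=\phi_r(\Fil)$ is free over $S_0$, we have $M=S \otimes_{S_0}M_0$, and $\phi_r$ induces a bijection $\Fil/u^e\Fil \to M_0$. The relation between $\phi_r$ and $N$ shows that $N$ preserves $M_0$, and $N$ is $S_0$-linear.

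It follows that $\#\GL_n(S_0) \cdot m_\lambda$ is the number of Breuil modules of type $\lambda$ equipped with a basis of $M_0$, up to isomorphism. Such an object is the same as a triple $(N_0,\Fil,f)$, where:
\begin{itemize}
\item $N_0 \in \on{M}_n(S_0)$, and $N=N_0-u\,d/du$ on $S^n$;
\item $\Fil \subset S^n$ is a submodule of type $\lambda$ which is stable under $u^eN$;
\item $f:\Fil/u^e\Fil \to S_0^n$ is a $\phi$-semilinear bijection with $f \circ (u^eN)=cN_0 \circ f$.
\end{itemize}

Let $B$ be the reduction of $N_0$ modulo $u^p$. We have $u^pS^n \subset u\Fil$. Choosing $\Fil$ therefore amounts to choosing a $B$-lattice $L$ of type $\lambda$, and $\Fil/u\Fil=L/uL$. We also have $u^{e+p}S^n \subset u^e\Fil$, so the operator $u^eN$ on $\Fil/u^e\Fil$ depends only on $(B,L)$. This operator is $k[u]$-linear.

Given $(B,L,f)$, the last equation above thus determines $N_0$. The only remaining condition is that this $N_0$ should reduce to $B$. This means that $\bar{f}\theta_L=c(0)B\bar{f}$, where $\bar{f}:L/uL \to V$ is the $\sigma$-semilinear bijection induced by $f$. Each $\bar{f}$ comes from exactly $\#\GL_n(S_0)/\#G$ maps $f$. Hence $\#G \cdot m_\lambda$ is the number of triples $(B,L,\bar{f})$ satisfying this condition.

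As $\theta_L$ is nilpotent, such an $\bar{f}$ exists if and only if $B$ is nilpotent with the same Jordan type as $\theta_L$. In that case the number of choices is the order of the centralizer of $B$ in $G$. The same two statements hold for the linear maps $g$.
\end{proof}

\subsection{The distribution of $\theta_L$}
Stability conditions of this kind on affine Schubert cells are studied, for instance, in \cite{LLHLM23,Ba24}. Here we also have to keep track of the conjugacy class of $\theta_L$. We do so by changing the gauge, as in the classical theory of regular singular points.

Let $\mathcal{H}$ be the group of $k[u]$-linear automorphisms of $V \otimes k[u]/u^p$ which are congruent to $1$ modulo $u$. For $\gamma \in \mathcal{H}$, write
\[ \gamma^{-1}N\gamma=\sum_{j=0}^{p-1}A^{(j)}u^j-u\,d/du, \qquad A^{(j)} \in \gl, \quad A^{(0)}=B. \]

\begin{lemm}\label{gauge}
If $B$ is nilpotent, then $\gamma \mapsto (A^{(1)},\dots,A^{(p-1)})$ is a bijection from $\mathcal{H}$ to $\gl^{p-1}$.
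\end{lemm}

\begin{proof}
Write $\gamma=\sum \gamma^{(j)}u^j$. The definition of the $A^{(j)}$ is equivalent to the equations
\[ (\on{ad}B-j)\gamma^{(j)}=A^{(j)}+\sum_{0<i<j}\gamma^{(i)}A^{(j-i)} \qquad (1 \leq j \leq p-1). \]
The operator $\on{ad}B$ is nilpotent and $j \neq 0$ in $k$. The equations can therefore be solved for the $\gamma^{(j)}$, successively and uniquely.
\end{proof}

Let $\mathcal{T}$ be the set of triples $(B,B',g) \in \gl_{\leq e} \times \gl_{\geq e} \times G$ such that $B_e=B'_e$ and $gB'g^{-1}=B$.

\begin{prop}\label{matrices}
We have $m_\lambda=q^{d(\lambda)-n_+}\,\#\mathcal{T}/\#P$.
\end{prop}

\begin{proof}
A submodule $L$ of type $\lambda$ defines a flag in $V$. For $0 \leq a \leq er$, its $a$-th step is the image of $\{x : u^ax \in L\}$. The group $G$ acts on the triples of Proposition \ref{modu} and permutes these flags transitively. Hence $\#P \cdot m_\lambda$ is the number of triples whose flag is the standard one.

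Let $L_0=\bigoplus_a u^ak[u]V_a$, which is stable under $P$. By choosing an adapted basis, we see that the submodules of type $\lambda$ with the standard flag are the $\gamma L_0$ with $\gamma \in \mathcal{H}$. If $Y \in \gl_i$ is nonzero and $j \geq 0$, then $u^jY$ preserves $L_0$ if and only if $j \geq i$. It sends $L_0$ into $uL_0$ if and only if $j>i$. In particular, the stabilizer $\mathcal{H}_0$ of $L_0$ in $\mathcal{H}$ has index $q^{\alpha}$, where
\[ \alpha=\sum_{i \geq 1}(i-1)n_i. \]

Fix a nilpotent $B$. The operator $u^{e+1}d/du$ sends $L_0$ into $uL_0$. Thus $L=\gamma L_0$ is a $B$-lattice if and only if $A^{(j)} \in \gl_{\leq j+e}$ for all $j$. If this holds, and if we identify $L/uL$ with $L_0/uL_0=V$ by means of $\gamma$, then $\theta_L$ becomes
\[ B'=\sum_{j \geq 0}A^{(j)}_{j+e} \in B_e+\gl_{>e}. \]

For $j=0$ the condition is $B \in \gl_{\leq e}$, which we now assume. Imposing the other conditions and prescribing $B' \in B_e+\gl_{>e}$ amounts to prescribing the components $A^{(j)}_i$ with $1 \leq j \leq i-e$. All these indices $j$ are less than $p$, since $i \leq er$. By Lemma \ref{gauge}, each value of $B'$ is therefore obtained for $q^{-\beta}\#\mathcal{H}$ elements $\gamma$, where
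\[ \beta=\sum_{i>e}(i-e)n_i. \]

Each $L$ comes from $\#\mathcal{H}_0$ elements $\gamma$. The number of pairs $(L,g)$ attached to $B$ is consequently
\[ q^{\alpha-\beta}\sum_{B' \in B_e+\gl_{>e}}\#\{g \in G : gB'g^{-1}=B\}. \]
We have $\alpha-\beta=d(\lambda)-n_+$. It remains to sum over $B$, and to observe that $B$ is automatically nilpotent for a triple in $\mathcal{T}$.
\end{proof}

\section{The mass formula}
\subsection{Passage to $F$-zips}
\begin{prop}\label{zips}
We have
\[ m_\lambda=q^{d(\lambda)}\sum_Z\frac{\#H_e(Z)}{\#\on{Aut}(Z)}, \]
where $Z$ runs through the isomorphism classes of $F$-zips of type $\lambda$ over $k$.
\end{prop}

\begin{proof}
Let $F$ be the map which raises the entries of a vector or of a matrix to the $p$-th power. For $g \in G$, define an $F$-zip $Z_g$ on $V$ as follows. The filtration $D_\bullet$ is the standard flag, $C^a=g(\bigoplus_{b \geq a}V_b)$, and $\psi(gv)=F(v)$ for $v \in V_a$.

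Every $F$-zip structure of type $\lambda$ on $V$ with this $D_\bullet$ equals $Z_g$ for exactly $q^{n_+}$ elements $g$. The isomorphisms between such structures are given by the action of $P$. The sum in the statement is therefore
\[ \frac{1}{q^{n_+}\#P}\sum_{g \in G}\#H_e(Z_g). \]

A matrix $B$ lies in $H_e(Z_g)$ if and only if $B \in \gl_{\leq e}$, the matrix $B''=g^{-1}Bg$ lies in $\gl_{\geq e}$, and $B_e=F(B''_e)$. The map $B'' \mapsto B'=F(B'')$ permutes $\gl_{\geq e}$. It preserves the conjugacy class of each element, since these elements are nilpotent. Hence $\sum_g\#H_e(Z_g)=\#\mathcal{T}$, and Proposition \ref{matrices} gives the result.
\end{proof}

\subsection{The groups $H_j(Z_X)$}
The computation below follows the method of Kraft \cite{Kr75} and Moonen \cite{Mo04} for truncated Barsotti--Tate groups of level one.

In each necklace $w$, choose a sequence $x_w$, in such a way that $x_{w+e}=x_w+e$ whenever $w+e \subset \Omega$. If $X$ is a configuration, let $\mu_w$ be the multiplicity of $w$ in $X$. We set $\mu_{w+e}=0$ if $w+e \not\subset \Omega$. Let $\FF_w$ be the field with $p^{\#w}$ elements.

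\begin{lemm}\label{strings}
Let $X$ be a configuration and let $j \in \{0,e\}$. The closed subgroup $H_j(Z_X)$ of $\on{M}_n(\overline{k})$ is the direct sum of its identity component $H_j^\circ \simeq \overline{k}^{\,U_j(X)}$ and of the finite group
\[ \overline{H}_j=\bigoplus_w\on{Hom}_{\FF_w}(\FF_w^{\mu_w},\FF_w^{\mu_{w+j}}). \]
The group $\on{Aut}(Z_X)$ is the semidirect product of a connected unipotent normal subgroup of dimension $U_0(X)$ and of $\prod_w\GL_{\mu_w}(\FF_w)$.
\end{lemm}

\begin{proof}
The linear map $v_x \mapsto \sum_y b_{y,x}v_y$ belongs to $H_j$ if and only if the following conditions hold for every pair $(x,y)$:
\[ b_{y,x}=0 \ \text{ if $\delta_0<j$ or $\delta_{-1}>j$}, \qquad
b_{\tau y,\tau x}=b_{y,x}^p \ \text{ if $\delta_0=j$}. \]
We treat each orbit of $\tau$ on $X^2$ separately. Fix $(x,y)$ and put $b_t=b_{\tau^ty,\tau^tx}$.

Suppose first that $\delta$ is constant and equal to $j$. Then the $b_t$ are determined by $b_0$, which is an arbitrary element of $\FF_w$, where $w$ is the necklace of $x$. Each such orbit contains exactly one pair in which $x$ is a copy of $x_w$. These orbits give $\overline{H}_j$.

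Otherwise, let $s<t$ be two consecutive times at which $\delta$ differs from $j$. The entries $b_{s+1},\dots,b_t$ are successive $p$-th powers of one another. The first must vanish if $\delta_s>j$, the last must vanish if $\delta_t<j$, and there is no other condition on them. They contribute a copy of $\overline{k}$ if $\delta_s<j<\delta_t$, and nothing otherwise. The total number of copies is $U_j(X)$.

Now let $j=0$, and order sequences lexicographically by $(x_0,x_1,\dots)$. An element of $H_0^\circ$ can have $b_{y,x} \neq 0$ only if $y>x$. An element of $\overline{H}_0$ can have $b_{y,x} \neq 0$ only if $x$ and $y$ are equal as sequences. So $H_0$ is a ring of block triangular matrices, whose diagonal part is $\overline{H}_0$. Its group of units is $(1+H_0^\circ) \rtimes \overline{H}_0^\times$.
\end{proof}

\begin{lemm}\label{classes}
The map $X \mapsto Z_X$ is a bijection from the configurations of type $\lambda$ to the isomorphism classes of $F$-zips of type $\lambda$ over $\overline{k}$.
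\end{lemm}

\begin{proof}
The preceding computation, applied to $H_0(Z_w,Z_X)$, shows that this group has $\#\FF_w^{\mu_w}$ connected components. Hence $Z_X$ determines $X$.

By Theorem \ref{mw}, it remains to consider $Z_Y$, where $Y$ is a single cycle of length $\mu\ell$ whose sequences form a necklace $w$ with $\#w=\ell$. Choose $y \in Y$ with sequence $x_w$. For $b \in \FF_{p^{\mu\ell}}$, the formula
\[ v_{\tau^sx_w} \mapsto \sum_{0 \leq t<\mu\ell,\ t \equiv s \bmod \ell}b^{p^t}v_{\tau^ty} \]
defines a morphism $Z_w \to Z_Y$. Letting $b$ run through a basis of $\FF_{p^{\mu\ell}}$ over $\FF_w$, we get a morphism $Z_w^{\oplus\mu} \to Z_Y$. It is bijective, by the nonvanishing of the Moore determinant. The two sides have the same type, so it is an isomorphism.
\end{proof}

\subsection{Summing over the forms of $Z_X$}
Theorem \ref{main} follows from the next statement by summing over $\lambda$.

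\begin{theo}\label{bytype}
We have $m_\lambda=\sum_\ms q^{E(X_\ms)}$, where $\ms$ runs through the multisegments such that $X_\ms$ has type $\lambda$.
\end{theo}

\begin{proof}
By Lemma \ref{classes}, we may split the sum of Proposition \ref{zips} according to the configuration $X$ such that $Z \otimes \overline{k} \simeq Z_X$. Fix $X$. Put $\mathcal{A}=\on{Aut}(Z_X)$ and $\overline{\mathcal{A}}=\prod_w\GL_{\mu_w}(\FF_w)$, and let $\Phi$ be the map which raises matrix entries to the $q$-th power.

By Galois descent, the forms of $Z_X$ over $k$ correspond to the $\Phi$-conjugacy classes in $\mathcal{A}$. If $Z$ corresponds to $a \in \mathcal{A}$, then $\on{Aut}(Z)$ and $H_e(Z)$ are the fixed points of $\Phi_a:b \mapsto a\Phi(b)a^{-1}$ in $\mathcal{A}$ and in $H_e(Z_X)$ respectively.

By Lang's theorem, these classes are in bijection with the $\Phi$-conjugacy classes in $\overline{\mathcal{A}}$, and every connected component stable under $\Phi_a$ contains a fixed point. A connected unipotent group of dimension $t$ over $k$ has $q^t$ rational points. Lemma \ref{strings} therefore shows that the forms of $Z_X$ contribute
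\[ q^{U_e(X)-U_0(X)}\sum_{[a]}\frac{\#\overline{H}_e^{\,\Phi_a}}{\#\overline{\mathcal{A}}^{\,\Phi_a}}
=q^{U_e(X)-U_0(X)}\,\frac{\#\{(a,b) \in \overline{\mathcal{A}} \times \overline{H}_e : \Phi_a(b)=b\}}{\#\overline{\mathcal{A}}} \]
to the sum. The last fraction is the number of orbits of $\overline{\mathcal{A}}$ on $\overline{H}_e$ which are stable under $\Phi$.

An element of $\overline{H}_e$ is a representation, with dimension vector $(\mu_w)$, of the quiver whose arrows are $w \to w+e$. This quiver is a disjoint union of linearly oriented quivers of type $A$, and the field $\FF_w$ is constant on each of them. Such a representation is a direct sum of interval representations, with uniquely determined multiplicities. The orbits thus correspond to the multisegments $\ms$ with $X_\ms=X$. Each orbit contains an element whose entries are $0$ or $1$, and so is stable under $\Phi$. Multiplying by $q^{d(\lambda)}=q^{d(X)}$ gives the formula.
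\end{proof}

\begin{exem}
Let $e=1$ and $n=2$. The type $\{a,a\}$ has mass $1$. For $a<b$, there are two configurations of type $\{a,b\}$: the pair of constant sequences, and the necklace of $(\dots,a,b,a,b,\dots)$.

If $b=a+1$, the first configuration underlies two multisegments and has $E=1$, while the second has $E=0$. The mass is then $2q+1$. If $b \geq a+2$, both have $E=1$ and the mass is $2q$. Hence
\[ m_2=r(r+1)q+2r+1. \]
\end{exem}

\section{Passage to large dimension}
This section is devoted to the proof of Theorem \ref{growth}. If $X$ is a configuration with $n$ elements, we put
\begin{equation}\label{defq}
Q(X)=en^2-2E(X)=\sum_{(x,y)}\max(e-|\delta_0|,0)+2U_0(X)-2U_e(X).
\end{equation}

\subsection{The constant $\kappa$}
\begin{prop}\label{limit}
Let $\kappa=\inf Q(X)/(\#X)^2$, where $X$ runs through the nonempty configurations. Then $\log_q m_n=(e-\kappa)n^2/2+o(n^2)$.
\end{prop}

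\begin{proof}
The quantity $Q(X)$ is the sum over $X^2$ of a function of $\delta$ which is bounded by $e+2$ in absolute value. Let $X$ have $m$ elements. Take $\lfloor n/m\rfloor$ copies of $X$, and add fewer than $m$ constant sequences so as to get a configuration $X'$ with $n$ elements. Then $Q(X')=(n/m)^2Q(X)+O(n)$ for fixed $X$. The minimum of $Q$ on the configurations with $n$ elements is therefore $\kappa n^2+o(n^2)$.

A multisegment of size $n$ can be recorded as a word of length $n$: write one period of each necklace in turn, and mark the ends of the necklaces and of the segments. There are thus at most $(3er+3)^n$ multisegments of size $n$. The proposition now follows from Theorem \ref{main}.
\end{proof}

\subsection{The case $e=1$}
We begin by writing $Q$ as a sum of nonnegative terms. A \emph{$j$-run} is a pair $(x,y)$ with $\delta_0=j$ and $\delta_1 \neq j$. Its two \emph{neighbours} are $\delta_1$ and the last term before $\delta_0$ which differs from $j$. Define:
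\begin{itemize}
\item $\Delta$, the number of pairs with $\delta_0=\delta_1=0$;
\item $T_0^\times$, the number of $0$-runs whose neighbours have opposite signs;
\item $T_1^-$, the number of $1$-runs whose neighbours are both $\leq 0$.
\end{itemize}

\begin{lemm}\label{positive}
If $e=1$, then $Q(X)=\Delta+T_0^\times+2T_1^-$.
\end{lemm}

\begin{proof}
Let $T_0^+$ be the number of $0$-runs whose neighbours are both positive. Exchanging $x$ and $y$ shows that there are as many $0$-runs with two negative neighbours. The number of pairs with $\delta_0=0$ is therefore $\Delta+T_0^\times+2T_0^+$.

Let $W$ be the number of pairs with $\delta_{-1} \leq 0$ and $\delta_0 \geq 1$. We sort these pairs in two ways, using the fact that $\tau$ permutes $X^2$. The last nonzero term before $\delta_0$ is either negative or positive, which gives $W=U_0+T_0^+$. The first term from $\delta_0$ onwards which differs from $1$ is either $\geq 2$ or $\leq 0$, which gives $W=U_1+T_1^-$. Hence $U_0-U_1=T_1^--T_0^+$, and we substitute this in \eqref{defq}.
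\end{proof}

\begin{coro}\label{example}
Let $e=1$ and $s=\lfloor r/2\rfloor+1$. There is a configuration $X$ with $\#X=s^2$ and $Q(X)=s^2$. We have $(r+1)^{-2} \leq \kappa \leq s^{-2}$.
\end{coro}

\begin{proof}
Let $X$ consist of the sequences $(\dots,a,b,a,b,\dots)$ with $a,b \in \{0,2,\dots,2s-2\}$, each taken once. A sequence of $X$ is determined by $(x_0,x_1)$, so $\Delta=s^2$. The two neighbours of a run are equal, so $T_0^\times=0$. All differences are even, so $T_1^-=0$.

For any configuration we have
\begin{equation}\label{squares}
\Delta=\sum_{a,b}\#\{x : x_0=a,\ x_1=b\}^2.
\end{equation}
By the Cauchy--Schwarz inequality, this is at least $(\#X)^2/(r+1)^2$.
\end{proof}

To gain the missing factor $4$, we show that if $T_0^\times$ and $T_1^-$ are small, then most of the points $(x_0,x_1)$ lie in about a quarter of the square $\{0,\dots,r\}^2$.

\begin{prop}\label{quarter}
If $e=1$ and $\#X=n$, then $n^2 \leq (r^2/4+35r)\,Q(X)$.
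\end{prop}

\begin{proof}
Put $X_a=\{x \in X : x_0=a\}$ and
\begin{align*}
I_a&=\#\{(x,y) \in X_a \times X_a : x_{-1}<y_{-1},\ x_1>y_1\},\\
J_a&=\#\{(x,y) \in X_a \times X_{a+1} : x_{-1} \geq y_{-1},\ x_1 \geq y_1\}.
\end{align*}
Let $R=2\sum_aI_a+2\sum_aJ_a$. We have $T_0^\times \geq 2\sum I_a$ and $T_1^- \geq \sum J_a$, so Lemma \ref{positive} gives $Q(X) \geq \Delta+R$.

\emph{Removing a small set.} Fix a total order on $X$. On each $X_a$, let the \emph{forward order} be the lexicographic order on $(x_1,x_{-1},x)$, and let the \emph{backward order} be the one on $(x_{-1},x_1,x)$. These orders agree on two elements which have the same $x_1$ or the same $x_{-1}$. They therefore disagree on exactly $I_a$ unordered pairs.

Let $0 \leq a<r$. Let $t_a^+$ be the largest $t \leq \min(\#X_a,\#X_{a+1})$ with the following property: $x_1 \geq y_1$ whenever $x$ is among the $t$ largest elements of $X_a$ and $y$ is among the $t$ smallest elements of $X_{a+1}$, in the forward order. By maximality, once these $2t_a^+$ elements are removed, we have $x_1<y_1$ for all remaining $x \in X_a$ and $y \in X_{a+1}$. Define $t_a^-$ in the same way, using the backward order and the terms of index $-1$.

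Put $t_a=\min(t_a^+,t_a^-)$. Call $a$ \emph{forward} if $t_a=t_a^+$, and \emph{backward} otherwise. Let $Y_a$ be the corresponding set of $2t_a$ removed elements, and let $Y=\bigcup_aY_a$.

Suppose that the $t_a$ largest elements of $X_a$ for the two orders have $t_a-i$ elements in common. The orders then disagree on at least $i^2$ pairs, so $i^2 \leq I_a$. Similarly, if the $t_a$ smallest elements of $X_{a+1}$ for the two orders have $t_a-i'$ elements in common, then $i'^2 \leq I_{a+1}$. The common elements give $(t_a-i)(t_a-i') \leq J_a$. Hence $t_a \leq \max(i,i')+\sqrt{J_a}$, and so $t_a^2 \leq 2(I_a+I_{a+1}+J_a)$. Summing over $a$, we get $\sum t_a^2 \leq 2R$, and therefore
\begin{equation}\label{removed}
\#Y \leq 2\sum_at_a \leq \sqrt{8rR}.
\end{equation}

\emph{Counting the remaining points.} Let $X'$ be the set of $x \in X$ such that neither $x$ nor $\tau x$ lies in $Y$. Let $\Gamma=\{(x_0,x_1) : x \in X'\}$, and let $\Lambda$ be the set of $a$ such that $X_a \not\subset Y$. Then $\Gamma \subset \Lambda^2$.

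Join two consecutive elements $a$ and $a+1$ of $\Lambda$ when $a$ is forward, and call the resulting intervals \emph{row blocks}. Define \emph{column blocks} in the same way, joining $a$ and $a+1$ when $a$ is backward. Let $\rho$ and $\rho'$ be the numbers of row blocks and of column blocks. A maximal interval of $\Lambda$ with $\ell$ elements contributes $\ell+1$ to $\rho+\rho'$. Two such intervals are separated by at least one integer, so $\rho+\rho' \leq r+2$.

Let $(a,b)$ and $(a',b')$ be points of $\Gamma$. They satisfy:
\begin{itemize}
\item[(i)] if $a<a'$ lie in the same row block, then $b<b'$;
\item[(ii)] if $b<b'$ lie in the same column block, then $a<a'$.
\end{itemize}
To prove (i), choose an element of $X_i \setminus Y$ for each $i$ with $a<i<a'$, and use the separation property of $Y_i$ at each step from $a$ to $a'$. The proof of (ii) is the same, applied to the shifted sequences.

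Consider a row block with $h$ elements, and list lexicographically the points of $\Gamma$ whose first coordinate lies in it. By (i), the second coordinates are strictly increasing. By (ii), at each step either the first coordinate increases or the column block changes. The list thus has at most $h+\rho'-1$ terms. Summing over the row blocks gives
\[ \#\Gamma \leq \rho(\rho'-1)+r+1 \leq (r+1)^2/4+r+1. \]

\emph{Conclusion.} By \eqref{squares} and the Cauchy--Schwarz inequality, $\#X' \leq \sqrt{\#\Gamma \cdot \Delta}$. Together with \eqref{removed}, this gives
\[ n \leq \#X'+2\#Y \leq \sqrt{\#\Gamma \cdot \Delta}+\sqrt{32rR} \leq \sqrt{(\#\Gamma+32r)(\Delta+R)}. \]
Finally, $\#\Gamma+32r \leq r^2/4+35r$ because $r \geq 1$.
\end{proof}

Corollary \ref{example} and Proposition \ref{quarter} prove part (1) of Theorem \ref{growth}.

\subsection{The case $e \geq 2$}
The configuration formed by the constant sequences $0,e,\dots,re$ has $Q=e(r+1)$. This gives $\kappa \leq e/(r+1)$. The other inequality in part (2) of Theorem \ref{growth} is the following.

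\begin{prop}
If $e \geq 2$ and $\#X=n$, then $Q(X) \geq (e-1)^2n^2/(er+e-1)$.
\end{prop}

\begin{proof}
Each upward crossing of the level $e$ ends a maximal interval of times on which $\delta \leq e$. This interval contains a term $<e$, and the terms on either side of it are $>e$. If the interval contains a negative term, then its last negative term is followed by an upward crossing of the level $0$. Distinct intervals give distinct crossings, so this case occurs at most $U_0(X)$ times.

In each remaining interval, choose a time at which $0 \leq \delta<e$, and shift that time to $0$. We obtain a set $\Sigma \subset X^2$ of at least $U_e(X)-U_0(X)$ pairs with $|\delta_0|<e$. For each pair in $\Sigma$, the first nonzero term among $\delta_0,\delta_1,\dots$ is positive. Hence $\Sigma$ cannot contain both $(x,y)$ and $(y,x)$, and
\[ 2U_e(X)-2U_0(X) \leq \#\{(x,y) : |\delta_0|<e\}. \]

By \eqref{defq}, it follows that
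\[ Q(X) \geq \sum_{(x,y)}\max(e-1-|\delta_0|,0)=\sum_I\#\{x : x_0 \in I\}^2, \]
where $I$ runs through the $er+e-1$ sets of $e-1$ consecutive integers which meet $[0,er]$. Since $\sum_I\#\{x : x_0 \in I\}=(e-1)n$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Semi-stable lifts}\label{liftsec}
We now take $K=\Qp$ and prove Theorem \ref{lifts}. We use the following result of Emerton and Gee \cite[Theorems 4.8.12 and 4.8.14]{EG23}. Their stack $\mathcal{X}_n$ has affine diagonal, and its points over a finite field $\FF$ are the $n$-dimensional $\FF$-representations of $G_{\Qp}$.

\begin{theo}\label{eg}
Let $h=(h_1 \geq \dots \geq h_n)$ be a tuple of integers. There is a closed substack of $\mathcal{X}_n$, algebraic and of finite type over $\FF_p$, of dimension $\#\{i<j : h_i>h_j\}$, which contains the reductions of all lattices in semi-stable representations with Hodge--Tate weights $h$.
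\end{theo}

\begin{proof}[Proof of Theorem \ref{lifts}]
Put $s=r/2+1$, so that $s^2-1=r+r^2/4$. By Theorem \ref{caruso}, the $r$-semi-stable $\FF$-representations correspond to the Breuil modules over $\FF_p[u]/u^p$ equipped with an action of $\FF$. These are the Breuil modules for $k=\FF$ and $\sigma=\on{id}$. Theorem \ref{bytype} therefore gives their mass, with $\#\FF$ in place of $q$.

Take $n/s^2$ copies of the configuration of Corollary \ref{example}. The resulting configuration has $Q=n^2/s^2$. The mass of the $r$-semi-stable $\FF$-representations of dimension $n$ is thus at least
\[ (\#\FF)^{(1-1/s^2)n^2/2}. \]

Now consider a semi-stable lift whose weights lie in an interval of length $<s^2-1$. After twisting by a power of $\chi^{p-1}$, where $\chi$ is the cyclotomic character, we may assume that its smallest weight lies in $[0,p-2]$. This does not change its reduction, and it leaves finitely many possibilities for $h$. Each of these takes at most $s^2-1$ distinct values. The corresponding stack of Theorem \ref{eg} therefore has dimension at most
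\[ D=\Bigl(1-\frac{1}{s^2-1}\Bigr)\frac{n^2}{2}. \]

An algebraic stack of finite type over $\FF_p$ with affine stabilizers is stratified by quotients of schemes by general linear groups. If its dimension is at most $D$, the mass of its $\FF$-points is consequently $O((\#\FF)^D)$. Since $D<(1-1/s^2)n^2/2$, the ratio of the two masses tends to $0$.
\end{proof}

\begin{exem}
Let $p \geq 5$, $r=2$ and $n=4$. The configuration of Corollary \ref{example} has type $\{0,0,2,2\}$, with $d=4$, $U_1=3$ and $U_0=1$. It contributes $(\#\FF)^6$ to the mass. By contrast, the reductions of semi-stable lattices of rank $4$ with weights in $[0,2]$ have mass $O((\#\FF)^5)$.
\end{exem}

\backmatter

\begin{thebibliography}{LLHLM23}

\bibitem[Ba24]{Ba24} R. Bartlett, \emph{Degenerating products of flag varieties and applications to the Breuil--M\'ezard conjecture}, Selecta Math. (N.S.) 30 (2024).

\bibitem[Br98]{Br98} C. Breuil, \emph{Construction de repr\'esentations $p$-adiques semi-stables}, Ann. Sci. \'Ecole Norm. Sup. (4) 31 (1998), 281--327.

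\bibitem[Br99]{Br99} C. Breuil, \emph{Repr\'esentations semi-stables et modules fortement divisibles}, Invent. Math. 136 (1999), 89--122.

\bibitem[BM02]{BM02} C. Breuil and A. M\'ezard, \emph{Multiplicit\'es modulaires et repr\'esentations de $\GL_2(\Zp)$ et de $\on{Gal}(\overline{\mathbf{Q}}_p/\Qp)$ en $\ell=p$}, Duke Math. J. 115 (2002), 205--310.

\bibitem[Ca06]{Ca06} X. Caruso, \emph{Repr\'esentations semi-stables de torsion dans le cas $er<p-1$}, J. reine angew. Math. 594 (2006), 35--92.

\bibitem[EG23]{EG23} M. Emerton and T. Gee, \emph{Moduli stacks of \'etale $(\phi,\Gamma)$-modules and the existence of crystalline lifts}, Annals of Mathematics Studies 215, Princeton University Press, 2023.

\bibitem[FL82]{FL82} J.-M. Fontaine and G. Laffaille, \emph{Construction de repr\'esentations $p$-adiques}, Ann. Sci. \'Ecole Norm. Sup. (4) 15 (1982), 547--608.

\bibitem[Ke07]{Ke07} K. S. Kedlaya, \emph{Mass formulas for local Galois representations} (with an appendix by D. Gulotta), Int. Math. Res. Not. (2007); arXiv:math/0511135.

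\bibitem[Kr75]{Kr75} H. Kraft, \emph{Kommutative algebraische $p$-Gruppen (mit Anwendungen auf $p$-divisible Gruppen und abelsche Variet\"aten)}, manuscript, Bonn, 1975.

\bibitem[LLHLM23]{LLHLM23} D. Le, B. V. Le Hung, B. Levin and S. Morra, \emph{Local models for Galois deformation rings and applications}, Invent. Math. 231 (2023), 1277--1488.

\bibitem[Mo04]{Mo04} B. Moonen, \emph{A dimension formula for Ekedahl--Oort strata}, Ann. Inst. Fourier 54 (2004), 666--698.

\bibitem[MW04]{MW04} B. Moonen and T. Wedhorn, \emph{Discrete invariants of varieties in positive characteristic}, Int. Math. Res. Not. (2004), no. 72, 3855--3903.

\bibitem[PR09]{PR09} G. Pappas and M. Rapoport, \emph{$\Phi$-modules and coefficient spaces}, Mosc. Math. J. 9 (2009), 625--663; arXiv:0811.1170.

\bibitem[Pa17]{Pa17} C. Park, \emph{Reduction modulo $p$ of certain semi-stable representations}, Trans. Amer. Math. Soc. 369 (2017).

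\bibitem[Se78]{Se78} J.-P. Serre, \emph{Une ``formule de masse'' pour les extensions totalement ramifi\'ees de degr\'e donn\'e d'un corps local}, C. R. Acad. Sci. Paris S\'er. A 286 (1978), 1031--1036.

\end{thebibliography}

\end{document}
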